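\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.1in}}
\def\mcB{\mathcal{B}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcP{\mathcal{P}}
\def\Ex{\mathbb{E}}
\def\opt{\mathrm{opt}}
\def\loss{\mathrm{loss}}
\def\cod{\mathrm{cod}}
\title{The approximability of sequential star packing is asymptotically $k/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The {\sc $[k,\ell]$-Star Packing} problem asks for vertex-disjoint stars in a graph, each having between $k$ and $\ell$ satellites, that together contain as many vertices as possible.
For $\ell=\infty$ and $k\ge3$, Hu et al.\ recently obtained the approximation ratio $\frac{k+1}2$.
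For $\ell=k$, the latest set packing algorithms give $(\frac14+o(1))k$.
For every $\epsilon>0$ we prove:
\begin{itemize}
\parskip=0pt
\item a deterministic $(\frac18+\epsilon)k$-approximation for all sufficiently large $k$ and all $k\le\ell\le\infty$;
\item a matching lower bound of $(\frac18-\epsilon)k$ in the same range, unless NP $\subseteq$ BPP;
\item a $(\frac{k+1}2-\frac{(k-1)(k-2)}{6(k+1)}+\epsilon)$-approximation for $\ell=\infty$ and every $k\ge3$.
\end{itemize}
Thus the optimal leading constant is $\frac18$, half of that for general set packing.
The main algorithm rounds a linear program in batches of stars, where each star shares its two largest sources of conflict with many others in its batch.
\end{abstract}

\section{Introduction}

An {\em $i$-star} in a graph $G=(V,E)$ consists of a vertex, its {\em center}, and $i$ neighbors of the center, its {\em satellites}.
It is a {\em $k^+$-star} if $i\ge k$.
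A {\em packing} is a collection $\mcP$ of vertex-disjoint stars, and $V(\mcP)$ is the set of vertices it {\em covers}.
In {\sc $[k,\ell]$-Star Packing}, every star must have at least $k$ and at most $\ell$ satellites, and $|V(\mcP)|$ is to be maximized.
Here $k$ is a constant and $\ell$ may be infinite.
We write $\opt$ for the optimum, and $\nu$ for the largest number of vertex-disjoint $k$-stars in $G$.

By the work of Hell and Kirkpatrick~\cite{HK86}, the problem is in P for $k=1$ and NP-hard for $k\ge2$.
For $\ell=\infty$ and $k\ge3$, successive local search algorithms reached the ratios $1+\frac k2$~\cite{HZG25}, $\frac{(k+1)^2}{2k+1}$~\cite{HZC24} and $\frac{k+1}2$~\cite[Theorem 1]{Hu26}.
The last paper also gives the ratio $1+\max\{\frac{k-1}2,\frac{(k+1)\ell}{3(\ell+1)}\}$ for $3\le k<\ell<\infty$, and separate algorithms for $k=2$.
The lower bounds it records are all below $1.001$, and it poses the problem of narrowing the gap.

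\subsection{Other related work}

Computing $\nu$ is a special case of $(k+1)$-set packing.
It can therefore be approximated within $\frac{k+2}3+\epsilon$, by Cygan~\cite{Cyg13} or F\"urer and Yu~\cite{FY14}.
Very recently, Hajiaghayi and Mittal~\cite{HM26} and Hu, Ma, Wu, Zhang and Chen~\cite{HMW26} gave $(\frac14+o(1))k$-approximation algorithms for weighted $k$-set packing.
They also proved that $\frac14$ is optimal, even for unit weights, unless NP $\subseteq$ BPP.
For finite $\ell$, their algorithms approximate {\sc $[k,\ell]$-Star Packing} within $(\frac14+o(1))\ell$.

The preceding lower bounds for set packing had leading constants $\frac1{12}$, by Lee, Svensson and Thiery~\cite{LST25}, and $\frac18$, by Minzer and Zheng~\cite{MZ26}.
Such bounds do not pass directly to stars.
In the incidence graph of a set system, an element lying in $k$ or more sets can itself be the center of a star.

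\subsection{Our contributions and paper organization}

Section 2 gives a short argument that lowers the ratio $\frac{k+1}2$ of~\cite{Hu26} for every $k\ge3$.
Section 3 contains the main result, a $(\frac18+\epsilon)k$-approximation algorithm for large $k$ and every $\ell\ge k$ (Theorem~\ref{thm:main}).
It includes the case $\ell=k$, where it halves the ratio supplied by~\cite{HM26,HMW26}.
Section 4 shows that $\frac18$ cannot be lowered (Theorem~\ref{thm:hard}), and Section 5 lists what remains open.

Several ingredients come from earlier work.
Section 2 adapts the trades, heavy stars and companions of~\cite{Hu26}.
Section 3 uses the Sherali--Adams hierarchy~\cite{SA90}.
Its scheme of committing to batches that cost little potential is that of~\cite{HM26,HMW26}, and our quadratic potential is the one in~\cite{HM26} without the penalty term.
What is new there is the reduction to instances in which each vertex lies in $O(k)$ candidates, and the construction of batches costing $\frac18$ rather than $\frac14$ per star.
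Section 4 follows the reduction of~\cite{LM24,LST25}, starts from the theorem of~\cite{MZ26}, and adds a step that keeps all element degrees below $k$.

\section{Approximating the {\sc $[k,\infty)$-Star Packing} problem for every $k\ge3$}

We maintain a packing $\mcP$ of $k^+$-stars, called {\em internal} stars, and improve it by one operation.

\begin{definition}[Operation {\sc Swap}]
Replace at most three internal stars by at most four $k^+$-stars, so that the new packing has more stars, or has equally many stars and covers more vertices.
\end{definition}

To find a {\sc Swap}, enumerate the stars to be removed and at most four new $k$-stars, and then attach every uncovered vertex that is adjacent to a center.
There are $O(|V|^2)$ iterations, so the search ends in polynomial time.

\begin{observation}\label{obs:swap}
When no {\sc Swap} is applicable,
\begin{enumerate}
\parskip=0pt
\item no center of an internal star has an uncovered neighbor;
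\item for $0\le i\le3$, no $i$ internal stars together with the uncovered vertices contain $i+1$ disjoint $k$-stars;
\item every vertex has at most $k-1$ uncovered neighbors.
\end{enumerate}
\end{observation}
\begin{proof}
Items 1 and 2 are immediate, and they give item 3 for centers and for uncovered vertices.
Suppose a satellite $v$ of $S\in\mcP$ has $k$ uncovered neighbors.
Then $S$ is a $k$-star by item 2.
It can be replaced by the $(k+1)$-star formed by $v$, these neighbors and the center of $S$.
\end{proof}

\subsection{Performance analysis}

Fix an optimal packing.
By item 3, each of its stars contains a $k$-star that includes all its uncovered vertices; fix one such $k$-star for each.
It has at least one covered vertex.
Call it a {\em single} or a {\em double} if it has exactly one or exactly two, and let $n_1$ and $n_2$ count the singles and the doubles.
Counting uncovered vertices gives
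\begin{equation}\label{eq:count}
\opt\le|V(\mcP)|+(k-2)\nu+2n_1+n_2 .
\end{equation}

\begin{lemma}\label{lem:tokens}
$4n_1+2n_2\le|V(\mcP)|$.
\end{lemma}
\begin{proof}
Put four tokens on the covered vertex of each single, and one token on each covered vertex of a double.
Call an internal star $S$ {\em heavy} if it meets a single $T$.
By item 1 of Observation~\ref{obs:swap}, they meet in a satellite of $S$.
By item 2, $S$ is a $k$-star and meets no other single.

Let a double $T'$ have covered vertices $v\in S$ and $v'\in S'$, where $S$ is heavy and $S'$ is internal.
By item 2, $S'$ differs from $S$ and is not heavy.
The vertex $v$ is not the center of $T'$.
Otherwise it is a satellite of $S$ by item 1, and exchanging $v'$ for the center of $S$ turns $T'$ into a $k$-star disjoint from $T$, contrary to item 2.
So $v'$ has an uncovered neighbor and is a satellite of $S'$.
By item 2, $S'$ is a $k$-star.
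Move the token of $v$ to the center $c'$ of $S'$.

No second token is moved to $c'$, because a second double joining $S'$ to a heavy star would violate item 2.
Suppose $c'$ has a token of its own.
By item 1, it then lies in a double $T''$ whose center is a satellite of an internal star $S''$.
By item 2, $S''$ is a $k$-star different from $S$ and $S'$.
Extend $T''$ by the center of $S''$.
Replacing $S,S',S''$ by $T,T',T''$ is now a {\sc Swap}, a contradiction.

After all moves, each heavy star holds $4\le k+1$ tokens and every other covered vertex holds at most one.
\end{proof}

\begin{theorem}\label{thm:small}
For every $k\ge3$ and $\epsilon>0$, {\sc $[k,\infty)$-Star Packing} can be approximated in polynomial time within
$\frac{k+1}2-\frac{(k-1)(k-2)}{6(k+1)}+\epsilon$.
\end{theorem}
\begin{proof}
Eq.~(\ref{eq:count}) and Lemma~\ref{lem:tokens} give $\opt\le\frac32|V(\mcP)|+(k-2)\nu$.
The algorithm of~\cite{Cyg13} finds at least $\nu/(\frac{k+2}3+\epsilon)$ disjoint $k$-stars, each covering $k+1$ vertices.
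The better of the two packings has ratio at most $\frac32+\frac{(k-2)(k+2)}{3(k+1)}+\epsilon$, which equals the stated bound.
\end{proof}

\section{Approximating the {\sc $[k,\ell]$-Star Packing} problem when $k$ is large}

We first show that it suffices to approximate $\nu$.

\begin{lemma}\label{lem:transfer}
For $k\le\ell\le\infty$, a feasible packing $\mcP$ with $\opt\le k\nu+3|V(\mcP)|$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $\mcP_1$ be a maximal packing of $k$-stars.
Build a second packing $\mcP_2$ by scanning $V(\mcP_1)$.
If the current vertex has $d\ge k$ neighbors outside $X=V(\mcP_1)\cup V(\mcP_2)$, add to $\mcP_2$ the star formed by this vertex and $\min\{d,\ell\}$ of them.
At the end, every vertex has at most $k-1$ neighbors outside $X$, unless it is the center of an $\ell$-star of $\mcP_2$.
The optimal stars with such exceptional centers have at most $|V(\mcP_2)|$ vertices in total.
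Every other optimal star has at most $k$ vertices outside $X$.
Hence $\opt\le|X|+|V(\mcP_2)|+k\nu$, and we return the better of $\mcP_1$ and $\mcP_2$.
\end{proof}

For the rest of the section, fix an integer $g\ge20$ and put
\[
K=k+1,\qquad\delta=1/g,\qquad\kappa=g^2+1,\qquad L=g2^g,\qquad\alpha=\tfrac18+15\delta .
\]
Unless stated otherwise, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $g$.
We assume that $K$ is sufficiently large in terms of $g$.
For a nonnegative vector $y$, we write $y(Z)$ for its sum over a set $Z$, $|y|$ for its total, and $\|y\|$ for its Euclidean norm.
All our random experiments are made deterministic by the method of conditional expectations, in the following form.

\begin{observation}\label{obs:derand}
Consider independent random variables with explicitly listed distributions.
Let $X$ be a sum of polynomially many polynomial-time computable terms, each depending on a number of these variables that is bounded in terms of $k$.
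Then an outcome with $X\ge\Ex X$ can be found in polynomial time.
\end{observation}

\subsection{The linear program and three types of centers}

For each set $C$ of at most $K^9$ vertices, the linear program has variables describing a probability distribution on the packings of $k$-stars with centers in $C$.
For $C'\subseteq C$, discarding the stars centered outside $C'$ must turn the distribution for $C$ into that for $C'$.
We may thus speak of a {\em random packing}, provided each event we consider involves at most $K^9$ centers.

Let $z_c$ be the probability that $c$ is a center.
Let $z_cp_c(v)$ be the probability that $c$ is the center of a star containing $v$.
When $z_c>0$, we have $p_c(c)=1$ and $|p_c|=K$.
We add the linear constraints $\sum_cz_cp_c(v)\le1$ for all $v\in V$, and maximize $|z|$.
The program has polynomial size, and an optimal solution has $|z|\ge\nu$.

\begin{definition}[Types of centers]
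A vertex $c$ with $z_c>0$ is
\begin{itemize}
\parskip=0pt
\item {\em light} if $z_c<1/(gK)$;
\item {\em flexible} if it is not light and $\sum_v\min\{1,\kappa p_c(v)\}\ge K+g$;
\item {\em tight} otherwise.
\end{itemize}
The sums of $z_c$ over the three types are $m_1$, $m_2$ and $m_3$, respectively.
\end{definition}

We will use the following estimate twice.
Suppose vectors $0\le\lambda\le\Lambda$ on $V$ satisfy $\lambda\le1$, $\Lambda\le\kappa$, $|\lambda|=Km$ and $|\Lambda|\le(K+g)m$.
Then
\begin{equation}\label{eq:load}
\|\Lambda\|^2=\langle\Lambda,\lambda\rangle+\langle\Lambda,\Lambda-\lambda\rangle\le(K+g+\kappa g)m .
\end{equation}

\begin{lemma}\label{lem:easy}
At least $(m_1+m_2)/(36\delta K)$ disjoint $k$-stars can be found in polynomial time.
\end{lemma}
\begin{proof}
Consider nonnegative weights on $(k+j)$-stars, with total $m$, and let $\Lambda(v)$ be the weight of the stars containing $v$.
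Suppose that
\begin{equation}\label{eq:sample}
\Lambda\le\kappa\qquad\mbox{and}\qquad\|\Lambda\|^2\le2(j+1)Km/g .
\end{equation}
Select each star independently with probability $\theta=g/(6K)$ times its weight.
Discard a selected star if its center, or more than $j$ of its vertices, lie in other selected stars.
Each survivor contains a $k$-star that meets no other selected star.
Counting pairs of selected stars at each vertex bounds the number of survivors from below by a quadratic expression of expectation at least
\[
\theta m-\theta^2\kappa m-\theta^2\|\Lambda\|^2/(j+1)\ge\theta m/2 .
\]
By Observation~\ref{obs:derand}, we obtain at least $gm/(12K)$ disjoint $k$-stars.

For each flexible $c$, choose $p'_c$ with $p_c\le p'_c\le\min\{1,\kappa p_c\}$ and $|p'_c|=K+g$.
This vector is a convex combination of incidence vectors of $(k+g)$-stars centered at $c$.
Multiply the coefficients by $z_c$.
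By Eq.~(\ref{eq:load}), the resulting weights satisfy Eq.~(\ref{eq:sample}) with $j=g$ and $m=m_2$.
This gives $gm_2/(12K)$ stars.

For the light centers we find $gm_1/(24K)$ stars.
Take a maximal packing of $k$-stars, with $s$ stars and vertex set $X$.
We are done unless $m_1>2Ks/g$, so assume this.
The light centers in $X$ contribute at most $s/g$ to $m_1$.
Hence those outside $X$ contribute some $m\ge m_1/2$, and $|X|=Ks\le gm$.
Weight each star at a light center outside $X$ by its probability.
Then $\Lambda\le1$.
Moreover $\Lambda\le1/g$ outside $X$, because $G-X$ has maximum degree at most $k-1$.
So $\|\Lambda\|^2\le gm+Km/g$, and Eq.~(\ref{eq:sample}) holds with $j=0$.

The larger of the packings for the two types has the required size.
\end{proof}

The {\em envelope} of a tight center $c$ is $W_c=\{v:p_c(v)\ge1/\kappa\}$.
It consists of $c$ and some of its neighbors, and $|W_c|\le K+g$.
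Also,
\[
g^2\sum_{v\notin W_c}p_c(v)\le\sum_v\big(\min\{1,\kappa p_c(v)\}-p_c(v)\big)<g .
\]
So, given that $c$ is a center, its star lies inside $W_c$ with probability at least $1-\delta$.
In particular $|W_c|\ge K$.

\begin{definition}[Items]
For each tight $c$, create $\lceil Kz_c\rceil$ {\em items} $e$, each with center $c$ and envelope $W_e=W_c$.
Let $N(e)$ be the set of items whose envelopes meet $W_e$, including $e$ itself.
A set of items is {\em packable} if their envelopes have pairwise disjoint $K$-subsets, each containing the center of its item.
\end{definition}

A packable set yields one $k$-star per item, and we always compute these stars along with the set.
Whenever the random packing has a star at a tight center $c$ that lies inside $W_c$, we hand it to one of the items of $c$, uniformly and independently.
Let $P$ be the set of items that receive a star.
For $e\in P$, let $S_e\subseteq W_e$ be the vertex set of its star.
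Put $x_e=\Pr[e\in P]$.

\begin{observation}\label{obs:items}
\begin{enumerate}
\parskip=0pt
\item $|x|\ge(1-\delta)m_3$, and $\Omega(1/K)\le x_e\le1/K$ for every item $e$;
\item every vertex lies in the envelopes of $O(K)$ items, and so $|N(e)|=O(K^2)$;
\item $\sum_e\sum_{f\in N(e)}x_ex_f\le(K+O(1))|x|$.
\end{enumerate}
\end{observation}
\begin{proof}
The first statement follows from $Kz_c\le\lceil Kz_c\rceil\le(g+1)Kz_c$.
Let $\Lambda(v)$ be the sum of $x_e$ over the items with $v\in W_e$.
Then $\Lambda(v)\le\kappa\sum_cz_cp_c(v)\le\kappa$, which gives the second.
The sum in the third is at most $\|\Lambda\|^2$, and Eq.~(\ref{eq:load}) applies with $\lambda(v)=\sum_e\Pr[e\in P,\ v\in S_e]$.
\end{proof}

\subsection{The rounding algorithm}

Assume $m_3>0$.
The algorithm keeps a packing $\mcP$ and nonnegative weights $y$ on the items.
An item is {\em alive} if its weight is positive.
For a set $Z$ of items, put
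\[
d(e)=y(N(e)),\qquad d_Z(e)=y(N(e)\cap Z),\qquad Q(Z)=\sum_{e\in Z}y_ed_Z(e).
\]
The {\em potential} is $\Phi(y)=2|y|-\sum_ey_ed(e)$.
Setting $y$ to zero on $Z$ lowers it by exactly
\begin{equation}\label{eq:loss}
\loss(Z)=2\sum_{f\in Z}y_f(1-d(f))+Q(Z).
\end{equation}

\begin{definition}[Operations {\sc Trim}, {\sc Scale} and {\sc Commit}]
\begin{itemize}
\parskip=0pt
\item {\sc Trim} scans the items once. If the current item has $d(e)>1$, it lowers $y_e$ by $\min\{y_e,d(e)-1\}$.
\item {\sc Scale} is applicable if $\sum_ey_e(1-d(e))\ge\delta|y|$. It multiplies $y$ by $1+\delta$ and then calls {\sc Trim}.
\item {\sc Commit} takes a nonempty packable set $I$ of alive items and a set $Z\supseteq\bigcup_{e\in I}N(e)$ with $\loss(Z)\le\alpha|I|$.
It adds the stars of $I$ to $\mcP$ and sets $y$ to zero on $Z$.
\end{itemize}
\end{definition}

Algorithm {\sc Round} starts with $\mcP=\emptyset$ and $y=x/K$, and calls {\sc Trim}.
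By Observation~\ref{obs:items},
\begin{equation}\label{eq:start}
\Phi_0:=\Phi(x/K)\ge(1-\delta)|x|/K\ge(1-\delta)^2m_3/K .
\end{equation}
While $|\mcP|<8\Phi_0$ and $\delta\Phi_0<|y|<8\Phi_0$, it applies {\sc Scale} if possible and {\sc Commit} otherwise.
It then takes a maximal set of alive items with pairwise disjoint envelopes, and returns the stars of this set or $\mcP$, whichever are more numerous.
A zero weight stays zero, so $\mcP$ is always a packing.

\begin{observation}\label{obs:inv}
Between operations,
\begin{enumerate}
\parskip=0pt
\item $d(e)\le1$ for every alive item $e$;
\item $\alpha|\mcP|+\Phi(y)\ge\Phi_0$;
\item at most $24g^3$ {\sc Scale} operations have been applied, and hence $y_e=O(K^{-2})$ for all $e$.
\end{enumerate}
\end{observation}
\begin{proof}
Lowering weights never raises any $d(e)$, which gives item 1.
Since $\partial\Phi/\partial y_e=2(1-d(e))$, {\sc Trim} does not lower $\Phi$.
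The multiplication in {\sc Scale} raises $\Phi$ by
\[
2\delta\sum_ey_e(1-d(e))-\delta^2\sum_ey_ed(e)\ge\delta^2|y|\ge\delta^3\Phi_0 .
\]
{\sc Commit} does not lower $\alpha|\mcP|+\Phi(y)$.
This quantity starts at $\Phi_0$ and is below $24\Phi_0$ whenever an iteration begins.
Items 2 and 3 follow.
\end{proof}

It remains to find a {\sc Commit} when {\sc Scale} is not applicable.
We fix such a moment in the next two subsections.

\subsection{Two anchors for each item}

We attach to many items $e$ two {\em anchors}, whose neighborhoods remove the densest parts of $N(e)$.
If a batch has far more items than anchors, deleting the neighborhoods of its anchors costs almost nothing per item.

\begin{lemma}\label{lem:anchors}
One can construct a bipartite multigraph $H$ with $h\ge1$ nodes and an edge set $\mcE$ of size $\Omega(K^2h)$, as follows.
Its nodes are copies of alive items, and its edges are distinct alive items.
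Every edge $e$, with ends $a$ and $b$, satisfies:
\begin{enumerate}
\parskip=0pt
\item $\sigma(e):=\sum_{f\in N(e)}y_f(1-d(f))\le4\delta$;
\item the set $Z_e=N(e)\setminus(N(a)\cup N(b))$ has $Q(Z_e)\le\frac18+\delta$;
\item given $e\in P$, the set $S_e$ meets both $W_a$ and $W_b$ with probability at least $\frac13$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an alive item {\em good} if $\sigma(e)\le4\delta$ and $d(e)\ge\frac12$.
We have $\sum_ey_e\sigma(e)\le\sum_fy_f(1-d(f))<\delta|y|$.
By Markov's inequality, each of the two conditions fails on weight at most $|y|/4$.
Hence there are $\Omega(K^2|y|)$ good items.
The existence of one shows that $|y|\ge\frac12$.

Let $e$ be good and $Z\subseteq N(e)$.
Call an alive item $a\in N(e)$ {\em suitable} for $(e,Z)$ if
\[
y(\{f\in N(e):d_Z(f)>d_Z(a)\})\le\delta
\quad\mbox{and}\quad
\Pr[S_e\cap W_a\ne\emptyset\mid e\in P]\ge\tfrac23 .
\]
Sorting $N(e)$ by decreasing $d_Z$ shows that the first condition holds on weight at least $\delta$.
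Given $e\in P$, at most $3g$ vertices of $W_e$ are missed by $S_e$ with probability above $\frac13$.
An item of $N(e)$ violating the second condition has one of them in its envelope, so such items weigh $O(1/K)$ in total.
Thus the suitable items weigh at least $\delta/2$.

By averaging, for any collection of pairs $(e,Z)$, some item is suitable for at least a fraction $\delta/(2|y|)$ of them.
So $\lceil2g|y|\rceil$ greedily chosen items serve at least half of the collection.
Apply this to the pairs $(e,N(e))$ with $e$ good.
The chosen items are the left nodes, and each served $e$ gets a suitable left end $a$.
Apply it again to the pairs $(e,N(e)\setminus N(a))$ of the served items, to get the right nodes and right ends $b$.
Let $\mcE$ consist of the items served twice.
Then $h=O(|y|)$ and $|\mcE|=\Omega(K^2|y|)$, and items 1 and 3 hold.

For item 2, let $\Delta_1=d_{N(e)}(a)$, $\Delta_2=d_{N(e)\setminus N(a)}(b)$ and $\Delta=\min\{\Delta_1,\Delta_2\}$.
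Then $y(Z_e)=d(e)-\Delta_1-\Delta_2\le1-2\Delta$.
By the suitability of the end attaining $\Delta$, all $f\in Z_e$ outside a set of weight at most $\delta$ have $d_{Z_e}(f)\le\Delta$.
Therefore $Q(Z_e)\le\Delta(1-2\Delta)+\delta\le\frac18+\delta$.
\end{proof}

The edges at a node $a$ belong to $N(a)$, so $H$ has maximum degree $O(K^2)$.

\begin{definition}[Dense set]
A nonempty packable set $I\subseteq\mcE$ is {\em dense} if it touches at most $|I|/L$ nodes of $H$.
\end{definition}

\begin{lemma}\label{lem:commit}
Given a dense set $I$, an applicable {\sc Commit} can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $Z^*$ be the union of $N(a)$ over the nodes $a$ touched by $I$, so that $y(Z^*)\le|I|/L$.
For an item $f$, let $n_f$ count the $e\in I$ with $f\in Z_e$.
Then $\sum_fy_fn_f\le|I|$.
Let $\rho$ range over $1,\frac12,\ldots,2^{1-g}$.
Summing two geometric series gives $\sum_\rho\min\{1,\rho n_f\}^2/\rho\le4n_f$.
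We can therefore fix one of these $g$ values of $\rho$ so that
\[
\sum_fy_fr_f^2\le4\delta\rho|I|,\qquad\mbox{where } r_f=\min\{1,\rho n_f\}.
\]
Put each $e\in I$ into $I'$ independently with probability $\rho$, and let $Z=\bigcup_{e\in I'}Z_e$.

If $f,f'\in Z$, then either one $e\in I'$ has $f,f'\in Z_e$, or there are distinct $e,e'\in I'$ with $f\in Z_e$ and $f'\in Z_{e'}$.
The latter event has probability at most $\min\{1,\rho n_f,\rho n_{f'},\rho^2n_fn_{f'}\}=r_fr_{f'}\le(r_f^2+r_{f'}^2)/2$.
With Observation~\ref{obs:inv}(1), this gives
\[
\Ex\,Q(Z)\le\rho\sum_{e\in I}Q(Z_e)+\sum_fy_fr_f^2\le(\tfrac18+5\delta)\rho|I| .
\]
The first term of Eq.~(\ref{eq:loss}) has expectation at most $2\rho\sum_{e\in I}\sigma(e)\le8\delta\rho|I|$.
Deleting $Z^*$ as well costs at most $2y(Z^*)\le\delta\rho|I|$ more.
Hence $\alpha|I'|-\loss(Z\cup Z^*)$ has expectation at least $\delta\rho|I|>0$.
Observation~\ref{obs:derand} finds an outcome in which it is positive.
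Losses are nonnegative, so $I'\ne\emptyset$, and {\sc Commit} applies to $I'$ and $Z\cup Z^*$.
\end{proof}

\subsection{Finding a dense set}

We begin by testing every set of at most $K^3$ edges.
If none is dense, then
\begin{quote}
$(*)$ every nonempty packable set of at most $K^3$ edges has fewer than $L$ edges per node that it touches.
\end{quote}
We assume $(*)$ throughout this subsection.
The dense set will be assembled from pieces chosen separately at the nodes.
An envelope has $|W_e|-K$ spare vertices, which must be divided between the two ends of $e$.

\begin{definition}[Blocks]
Suppose each edge $e$, with ends $a$ and $b$, has nonnegative integer {\em budgets} satisfying $s(e,a)+s(e,b)=|W_e|-K$.
A {\em block} at a node $a$ is a set $B$ of at most $2K$ edges at $a$ that admits pairwise disjoint sets $W_e^B\subseteq W_e$, $e\in B$, where $W_e^B$ contains the center of $e$ and $|W_e\setminus W_e^B|\le s(e,a)$.
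A block is {\em left} or {\em right} according to its node.
\end{definition}

Blocks are packable, and subsets of blocks are blocks.
By $(*)$, a block has fewer than $2L$ edges at any node of the opposite side.

\begin{lemma}\label{lem:clean}
There are budgets and a random set $P'\subseteq P\cap\mcE$ such that $\Pr[e\in P']=\Omega(1/K)$ for all $e\in\mcE$, and the edges of $P'$ at each node form a block.
The distribution of $P'$ on any $O(K^4)$ edges is well defined.
These distributions and the budgets can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $P_1$ consist of the edges $e\in P\cap\mcE$ for which $S_e$ meets the envelopes of both ends.
Then $\Pr[e\in P_1]\ge x_e/3$.
The stars are disjoint, so $P_1$ has at most $|W_a|\le2K$ edges at a node $a$.

Fix a vertex $v$.
The edges $e\in P_1$ with $v\in W_e\setminus S_e$ form a packable set of size $O(K)$.
By $(*)$, each of its nonempty subsets touches some node fewer than $2L$ times.
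Repeatedly take such a node, {\em assign} to it the pairs $(e,v)$ of the remaining edges at it, and remove these edges.
Do this for every $v$.
For an end $a$ of $e\in P_1$, put
\[
W_e^a=S_e\cup\{v:(e,v)\mbox{ is assigned to }a\}.
\]
If $a$ and $b$ are the ends of $e$, then $|W_e\setminus W_e^a|+|W_e\setminus W_e^b|=|W_e|-K$.

At a fixed node $a$, each vertex lies in at most $2L$ of the sets $W_e^a$.
If $W_e^a$ meets $W_f^a$ with $e\ne f$, a common vertex lies outside $S_e$ or outside $S_f$.
Since $|W_e^a\setminus S_e|\le g$, any $r$ of these sets have at most $2Lgr$ intersecting pairs.
They can therefore be colored greedily with $4Lg+1$ colors so that sets of one color are disjoint.
Every node picks a color uniformly and independently.
Let $P_2$ consist of the edges of $P_1$ that have the picked color at both ends.

For the left end $a$ of $e$, let $s(e,a)$ be the most likely value of $|W_e\setminus W_e^a|$ given $e\in P_2$.
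This also determines the other budget.
Let $P'$ consist of the edges of $P_2$ that attain this value.
Then $P'$ forms a block at each node, and
\[
\Pr[e\in P']\ge\frac{x_e}{3(4Lg+1)^2(g+1)} .
\]

Break all ties by fixed orders.
Apart from independent coins, whether $e\in P'$ then depends only on the stars of the items in $N(f)$, where $f$ ranges over the edges at the two ends of $e$.
These are $O(K^4)$ items.
So $O(K^4)$ edges involve $O(K^8)\le K^9$ centers.
\end{proof}

\begin{definition}[Block graph]
Take a list of pairwise disjoint left blocks and a list of pairwise disjoint right blocks, with $n\ge1$ blocks in total; empty blocks are allowed.
Their {\em block graph} is the simple bipartite graph that joins a left and a right block whenever they intersect.
Each of its edges is identified with one common item of the two blocks.
It is a {\em $(\beta,\gamma)$-graph} if it has at least $\beta Kn$ edges and at most $\gamma K^3n$ cycles of length four.
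\end{definition}

A block graph has maximum degree at most $2K$, and its edges are distinct items.

\begin{lemma}\label{lem:claws}
For every $\beta>0$ there is $\gamma(\beta)>0$, depending only on $\beta$ and $g$, with the following property.
If $K$ is sufficiently large in terms of $\beta$ and $g$, then a dense set can be computed in polynomial time from any $(\beta,\gamma(\beta))$-graph.
\end{lemma}
\begin{proof}
In this proof, edges are those of the block graph.
Hidden constants may depend on $\beta$ and $g$, but not on the constants $\theta,\gamma\in(0,1)$ chosen below.
We assume $K\ge1/\gamma$.

{\bf Step 1: counting intersections.}
For a block $B$, let $\chi_B\in\mathbb{Z}^V$ be the sum of the incidence vectors of $W_e$ over the edges $e$ at $B$.
The sets $W_e^B$ are disjoint and omit at most $2Kg$ vertices in total, so $\|\chi_B\|^2=O(K^2)$.
Below, $A$ ranges over the left blocks and $B,B'$ over the right blocks.
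We have $\langle\chi_B,\chi_{B'}\rangle=O(K^2)$, and Observation~\ref{obs:items}(2) gives
\begin{equation}\label{eq:a}
\sum_{B,B'}\langle\chi_B,\chi_{B'}\rangle=O(nK^3).
\end{equation}
Let $\cod(B,B')$ be the number of common neighbors of $B$ and $B'$.
The bounds on degrees and on $4$-cycles give
\begin{equation}\label{eq:b}
\sum_{B,B'}\cod(B,B')^2\le4\gamma K^3n+O(nK^2)=O(\gamma nK^3).
\end{equation}
Since $\sum_{B,B'}\langle\chi_B,\chi_{B'}\rangle^2=O(nK^5)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:c}
\sum_A\Big\|\sum_{B\sim A}\chi_B\Big\|^2=\sum_{B,B'}\cod(B,B')\langle\chi_B,\chi_{B'}\rangle=O(\gamma^{1/2}nK^4),
\end{equation}
where $\sim$ denotes adjacency.
A second application, with $\sum_A\|\chi_A\|^2=O(nK^2)$, yields
\begin{equation}\label{eq:d}
\sum_{A\sim B}\langle\chi_A,\chi_B\rangle=O(\gamma^{1/4}nK^3).
\end{equation}

{\bf Step 2: counting clashes.}
Let $t=3L$.
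A {\em claw} is a set of $t$ edges at one right block.
At least $\beta n/4$ right blocks have degree at least $\beta K/2$, so the number $M$ of claws is $\Omega(nK^t)$.
Two distinct claws {\em clash} if they have the same right block, or if they contain edges $e$ and $f$, respectively, with different left blocks and $W_e\cap W_f\ne\emptyset$.
Let $C_j$ count the ordered clashing pairs that share exactly $j$ left blocks.
We claim that
\begin{equation}\label{eq:clash}
C_0=O(nK^{2t+1}),\qquad C_j=O(\gamma^{1/4}nK^{2t+1-j})\quad(1\le j\le t).
\end{equation}
Pairs with the same right block contribute $O(nK^{2t-j})$, which is within these bounds.
The other pairs are counted as follows.
\begin{itemize}
\parskip=0pt
\item If $j=0$, Eq.~(\ref{eq:a}) bounds the choices of $(e,f)$, and the other edges have $O(K^{2t-2})$ choices.
\item If $j\ge2$, Eq.~(\ref{eq:b}) bounds the choices of the two right blocks and two shared left blocks. The rest has $O(K^{2t-j-2})$ choices.
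\item If $j=1$ and neither $e$ nor $f$ is at the shared block $A$, Eq.~(\ref{eq:c}) bounds the choices of $(A,e,f)$. These fix four edges, and the others have $O(K^{2t-4})$ choices.
\item If $j=1$ and, say, $f$ is at $A$, then the right block of $e$ is adjacent to $A$. So Eq.~(\ref{eq:d}) bounds the choices of $(e,f)$. These fix three edges, and the others have $O(K^{2t-3})$ choices.
\end{itemize}
This proves Eq.~(\ref{eq:clash}).

{\bf Step 3: selecting claws.}
Put $p=\theta/K$ and $\pi=pn/M=O(\theta K^{-t-1})$.
Mark each left block independently with probability $p$.
Then select each claw whose left blocks are all marked, independently with probability $\pi p^{-t}$.
This number is $O(\theta^{1-t}/K)$, so it is at most $1$ for large $K$.

The expected number of selected claws is $pn$.
Two distinct claws sharing $j$ left blocks are both selected with probability $\pi^2p^{-j}$.
By Eq.~(\ref{eq:clash}), the expected number of ordered clashing pairs of selected claws is
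$O(\theta+\gamma^{1/4}\theta^{1-t})\,pn$.
Choose $\theta$, and then $\gamma=\gamma(\beta)$, so that this is at most $pn/4$.
Then
\[
\#\{\mbox{selected claws}\}-\#\{\mbox{selected ordered clashing pairs}\}-\tfrac12\#\{\mbox{marked blocks}\}
\]
has positive expectation, and Observation~\ref{obs:derand} finds an outcome in which it is positive.
Delete every selected claw that clashes with another.
There remain $r\ge1$ claws, and fewer than $2r$ blocks are marked.
The union $I$ of these claws has $3Lr$ edges.
It touches fewer than $3r$ blocks, and hence fewer than $3r$ nodes of $H$.

If $e\in I$ joins $A$ and $B$, then $W_e^A\cap W_e^B$ contains the center of $e$.
By the budgets, it has at least $K$ vertices.
These sets are disjoint for edges at a common block, by the definition of a block.
Any other two edges of $I$ have disjoint envelopes.
So $I$ is packable, and therefore dense.
\end{proof}

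\begin{lemma}\label{lem:graph}
A $(\beta,\gamma(\beta))$-graph can be constructed in polynomial time, where $\beta$ is one of two positive constants depending only on $g$.
\end{lemma}
\begin{proof}
To {\em sample} a random block, draw $K$ independent copies of it and keep each item only in the first copy that contains it.
This gives $K$ disjoint blocks.
An item of probability $\xi\le1/K$ lies in one of them with probability $1-(1-\xi)^K\ge K\xi/2$.

We build a random block graph with a fixed number $n$ of blocks, $X$ edges and $Y$ cycles of length four.
With $\gamma=\gamma(\beta)$, it suffices to achieve
\begin{equation}\label{eq:goal}
\Ex X\ge2\beta Kn\qquad\mbox{and}\qquad\Ex Y\le\tfrac12\beta\gamma K^3n .
\end{equation}
Indeed, Observation~\ref{obs:derand} then finds an outcome with $X-2Y/(\gamma K^2)\ge\beta Kn$.
As $X\le2Kn$, this is a $(\beta,\gamma)$-graph.

We use two simple facts.
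First, $X$ is at least $1/(2L)$ times the number of items lying in both a left and a right block.
Second, if independent events have probabilities summing to $\mu$, the expected number of pairs of them that occur is at most $\mu^2$.

Let $\eta>0$ be a constant to be fixed in Case 1; hidden constants do not depend on it.
Call a right block $B$ {\em popular} if $\Ex|P'\cap B|^2\ge\eta K$.
Find by enumeration a maximal family $\mcB$ of pairwise disjoint popular blocks.
Let $\mcF$ be the set of edges of $H$ outside these blocks.

{\bf Case 1: $|\mcF|\ge|\mcE|/2$.}
Independently at every node, sample the block formed there by $P'\cap\mcF$.
Then $n=Kh$.
Each item of $\mcF$ lies in blocks on both sides with probability $\Omega(1)$.
So $\Ex X=\Omega(K^2h)$, that is, $\Ex X\ge2\beta_1Kn$ for a constant $\beta_1>0$ independent of $\eta$.

For $e,f\in\mcF$ with the same right end, put $x_{ef}=\Pr[e,f\in P']$; for other pairs put $x_{ef}=0$.
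Let $B_1,B_2$ be independent copies of the random block at a right node $b$.
By the maximality of $\mcB$, the block $B_2$ is never popular.
Hence
\[
\sum_{e,f\ \mathrm{at}\ b}x_{ef}^2=\Ex|B_1\cap B_2|^2\le\eta K .
\]
Now fix the left blocks, and let $A\ne A'$ be two of them.
The expected number of right copies meeting both is at most $K\sum_{e\in A,f\in A'}x_{ef}$.
This sum has at most $2K\cdot2L$ nonzero terms.
By the second fact and the Cauchy--Schwarz inequality,
\[
\Ex Y\le4LK^3\sum_{e,f}x_{ef}^2\le4L\eta K^4h=4L\eta K^3n .
\]
Setting $\eta=\beta_1\gamma(\beta_1)/(8L)$ gives Eq.~(\ref{eq:goal}) with $\beta=\beta_1$.

{\bf Case 2: $|\mcF|<|\mcE|/2$.}
Here $|\mcB|\ge|\mcE|/(4K)=\Omega(Kh)$.
Call $B\in\mcB$ {\em active} if $|P'\cap B|\ge\eta K/4$, and let $P''$ be the union of the sets $P'\cap B$ with $B$ active.
Since $\Ex|P'\cap B|\le2$, a block is active with probability at most $8/(\eta K)$.
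Also,
\[
\eta K\le\Ex|P'\cap B|^2\le\frac{\eta K}4\cdot2+2K\,\Ex|P''\cap B| ,
\]
so $\Ex|P''\cap B|\ge\eta/4$.
Take $\mcB$ as the right blocks.
Independently at every left node, sample the block formed there by $P''$.
Then $n=O(|\mcB|)$ and $\Ex X=\Omega(\eta K|\mcB|)$.
So $\Ex X\ge2\beta_2Kn$ for a constant $\beta_2=\Omega(\eta)$.

For distinct $B,B'\in\mcB$, let $D(B,B')$ count the left nodes touched by both $P''\cap B$ and $P''\cap B'$.
The expected number of left copies meeting both $B$ and $B'$ is $K\,\Ex D(B,B')$.

Fix $B$.
The variables $D(B,B')$ depend only on the restriction of $P'$ to those blocks of $\mcB$ that share a left node with $B$.
These blocks contain $O(K^4)$ edges, so the variables have a joint distribution.
All of them vanish unless $B$ is active.
We claim that always
\begin{equation}\label{eq:D}
\sum_{B'}D(B,B')^2\le16LK^2 .
\end{equation}
The set $P''\cap B$ touches at most $2K$ left nodes.
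The edges of $P''$ at these nodes form a packable set of size at most $4K^2$.
Let $r_b\le2K$ be the number of them at the right node $b$.
The blocks of $\mcB$ are disjoint, so the sum in Eq.~(\ref{eq:D}) is at most $\sum_br_b^2$.
The nodes with $r_b\le2L$ contribute at most $8LK^2$.
If there are $j\ge1$ other nodes, carrying $m$ edges, then $2Lj<m<L(2K+j)$ by $(*)$.
Hence $m<4LK$, and these nodes also contribute at most $8LK^2$.
This proves the claim.

The Cauchy--Schwarz inequality gives $(\Ex D(B,B'))^2\le\Pr[B\mbox{ is active}]\cdot\Ex[D(B,B')^2]$.
Therefore
\[
\Ex Y\le K^2\sum_{B\ne B'}(\Ex D(B,B'))^2\le K^2\,|\mcB|\Big(\frac8{\eta K}\Big)^2\,16LK^2=O(\eta^{-2}K^2n).
\]
For large $K$, Eq.~(\ref{eq:goal}) holds with $\beta=\beta_2$.
\end{proof}

\subsection{Performance analysis}

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is $k_0$ such that, for all $k\ge k_0$ and $k\le\ell\le\infty$,
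{\sc $[k,\ell]$-Star Packing} has a deterministic polynomial-time $(\frac18+\epsilon)k$-approximation algorithm.
\end{theorem}
\begin{proof}
Consider an iteration of {\sc Round} in which {\sc Scale} is not applicable.
Lemma~\ref{lem:anchors} constructs $H$.
Either enumeration or Lemmas~\ref{lem:clean}--\ref{lem:graph} give a dense set, and Lemma~\ref{lem:commit} gives a {\sc Commit}.
Each {\sc Commit} enlarges $\mcP$, and the number of {\sc Scale} operations is bounded.
So {\sc Round} ends in polynomial time.

A maximal set of alive items with disjoint envelopes has at least $|y|$ members, by Observation~\ref{obs:inv}(1).
Thus, if {\sc Round} stops with $|\mcP|\ge8\Phi_0$ or $|y|\ge8\Phi_0$, it returns at least $8\Phi_0\ge\Phi_0/\alpha$ stars.
Otherwise $\Phi(y)\le2|y|\le2\delta\Phi_0$, and Observation~\ref{obs:inv}(2) gives $|\mcP|\ge(1-2\delta)\Phi_0/\alpha$.
By Eq.~(\ref{eq:start}), it always returns at least $(1-4\delta)m_3/(\alpha K)$ stars.

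Output the best of the packings from {\sc Round}, Lemma~\ref{lem:easy} and Lemma~\ref{lem:transfer}, and suppose it covers $w$ vertices.
A $k$-star covers $K$ vertices, so
\[
\nu\le m_1+m_2+m_3\le\Big(36\delta+\frac\alpha{1-4\delta}\Big)w .
\]
Lemma~\ref{lem:transfer} now gives
\[
\opt\le\left(\Big(36\delta+\frac{1/8+15\delta}{1-4\delta}\Big)k+3\right)w .
\]
This is at most $(\frac18+\epsilon)kw$ once $g$, and then $k$, is large enough.
\end{proof}

\section{A matching approximation lower bound}

An instance of $4$-CSP with alphabet size $R$ is a list of constraints.
Each constraint involves four distinct variables and accepts a given set of tuples in $\{1,\ldots,R\}^4$.
The {\em value} of the instance is the largest fraction of constraints satisfied by one assignment.

\begin{lemma}[{Minzer and Zheng~\cite[Theorem 1.4]{MZ26}, for arity four}]\label{lem:mz}
For every $\eta>0$ and every sufficiently large $R$, it is NP-hard to distinguish $4$-CSP instances with alphabet size $R$ and value at least $1-\eta$ (yes-instances) from those with value at most $R^{-3+\eta}$ (no-instances).
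\end{lemma}

Fix $0<\eta\le\frac1{20}$ and let $k$ be large in terms of $\eta$.
Let $q$ be the largest prime with $4q\le k$, and put $R=\lceil q^{1/(1+3\eta)}\rceil$ and $T=R^{1+2\eta}$.
Then $4q\ge(1-\eta)k$ by the prime number theorem, and $R\le q\le R^{1+3\eta}\le k$.

Take an instance from Lemma~\ref{lem:mz}.
If its constraints accept more than $R^{1+\eta}$ tuples on average, a random assignment shows that it is not a no-instance, and we answer at once.
Otherwise, at most a fraction $R^{-\eta}\le\eta$ of the constraints accept more than $T$ tuples, and we make these reject everything.
Now every constraint accepts at most $T$ tuples, and a yes-instance has value at least $1-2\eta$.
The next step is the sampling argument of~\cite{LM24,LST25}.

\begin{lemma}\label{lem:sparse}
In randomized polynomial time, such an instance can be turned into one with $n$ variables, each in at most $q$ constraints, where each constraint accepts at most $T$ tuples.
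With probability at least $\frac23$,
\begin{enumerate}
\parskip=0pt
\item for a yes-instance, some assignment satisfies at least $(1-11\eta)qn/4$ new constraints;
\item for a no-instance, every assignment satisfies fewer than $(\frac12+2\eta)n$ new constraints.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each variable by as many copies as it has occurrences, and let $n$ be the total number of copies.
Make $m=\lfloor(1-\eta)qn/4\rfloor$ independent draws.
Each draw picks a uniform constraint and imposes it on a uniform copy of each of its variables.
A given copy occurs in a draw with probability $4/n$.
Delete all drawn constraints containing a copy that occurs more than $q$ times.
By the Chernoff bound, a given draw is deleted with probability at most $\eta$.

For a yes-instance, give all copies the values of an optimal assignment.
At most $3\eta m$ draws are violated or deleted in expectation.
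By Markov's inequality, at most $9\eta m$ are with probability at least $\frac23$.
This gives item 1.

For a no-instance, fix an assignment to the copies.
Choosing one random copy of each variable gives a random assignment to the original instance.
Hence a draw is satisfied with probability at most $R^{-3+\eta}$.
With $j=\lceil(\frac12+2\eta)n\rceil$, the probability that at least $j$ draws are satisfied is at most
\[
\binom mjR^{(-3+\eta)j}\le(2qR^{-3+\eta})^j\le R^{-(2-5\eta)j}\le R^{-(1+\eta)n}.
\]
A union bound over the $R^n$ assignments gives item 2.
\end{proof}

We now construct a bipartite graph $G$, using the affine plane gadget of~\cite{LST25}.
Identify the alphabet with $R$ distinct slopes in $\mathbb{F}_q$.
\begin{itemize}
\parskip=0pt
\item ({\em Variable gadget})
Each variable has its own copy of the plane $\mathbb{F}_q^2$, whose points are vertices of $G$.
For every slope, the constraints containing the variable are given distinct lines of that slope.
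\item ({\em Constraint gadget})
Each constraint has one {\em tuple vertex} for each tuple it accepts.
In the plane of each of its four variables, this vertex is joined to the $q$ points on the constraint's line whose slope is specified by the tuple.
It is also joined to $k-4q$ private leaves.
\end{itemize}

\begin{lemma}\label{lem:degree}
The lines can be chosen in polynomial time so that every point has degree less than $k$.
\end{lemma}
\begin{proof}
Fix a plane.
Independently for each slope, give out the lines by a uniformly random injection.
The degree $D$ of a fixed point is then a sum of independent variables with values in $[0,T]$, one for each slope.
At most $qT$ tuple vertices use this plane, and each is joined to the point with probability $1/q$.
So $\Ex D\le T$.
Since $\exp(u)\le1+2u$ on $[0,1]$, we get $\Ex\exp(D/T)\le\exp(2)$.
Hence
\[
\Pr[D\ge k]\le\exp(2-R^\eta)<q^{-2}.
\]
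Some choice therefore works for all $q^2$ points.
The plane has constant size, so exhaustive search finds it.
\end{proof}

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$ there is $k_0$ such that the following holds for all $k\ge k_0$ and $k\le\ell\le\infty$.
Unless {\rm NP} $\subseteq$ {\rm BPP}, no polynomial-time algorithm approximates {\sc $[k,\ell]$-Star Packing} within $(\frac18-\epsilon)k$, even on bipartite graphs of maximum degree $k$.
\end{theorem}
\begin{proof}
Tuple vertices have degree exactly $k$, and by Lemma~\ref{lem:degree} all other vertices have smaller degree.
So for every $\ell\ge k$, the feasible stars are exactly the tuple vertices with their full neighborhoods.

Lines of different slopes in one plane meet, while the lines of one slope given to different constraints are disjoint.
Hence two distinct feasible stars are disjoint if and only if their tuples agree on all common variables.
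In particular, disjoint stars belong to different constraints.
It follows that $\opt$ is $k+1$ times the largest number of simultaneously satisfiable constraints.
By Lemma~\ref{lem:sparse}, the yes and no cases are separated by a factor of at least
\[
\frac{(1-11\eta)q/4}{\frac12+2\eta}\ge\frac{(1-11\eta)(1-\eta)}{1+4\eta}\cdot\frac k8 .
\]
For small $\eta$ this exceeds $(\frac18-\epsilon)k$.
An algorithm with the latter ratio would therefore solve the problem of Lemma~\ref{lem:mz} with error probability at most $\frac13$.
\end{proof}

\section{Conclusions}

Unless NP $\subseteq$ BPP, the best polynomial-time ratio for {\sc $[k,\ell]$-Star Packing} is $(\frac18+o(1))k$ as $k\to\infty$, uniformly in $\ell\ge k$.
The threshold $k_0$ in Theorem~\ref{thm:main} is very large, and the exponent of the running time depends on $k$.
For small $k$, Theorem~\ref{thm:small} improves the ratio for $\ell=\infty$; at $k=3$, for example, it gives $\frac{23}{12}+\epsilon$ in place of $2$.
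We have not improved the ratios of~\cite{Hu26} for $k=2$, or for small $k$ with finite $\ell$.
These cases remain open, as do the size of the lower-order term and the existence of a combinatorial algorithm with leading constant $\frac18$.

\end{document}
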